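\documentclass[aps,prd,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vv}{\mathtt{v}}

\begin{document}

\title{D3-brane probes of black holes with flavour and baryonic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We compute the action of supersymmetric probe D3-branes in toric type IIB backgrounds with five-form flux, directly in ten dimensions and without a consistent truncation. The actions obey a linear balancing relation, which we solve when the internal space is any simply connected toric Sasaki--Einstein manifold. For AdS$_5$ black holes this determines the D3-brane instantons and surface defects at arbitrary flavour and baryonic chemical potentials. The answer involves one quadratic polynomial, whose integer coefficients are read off from the toric data. We test it against the baryonic charge and the Bethe Ansatz expansion of the superconformal index, and extend it to lens and ring topologies.
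\end{abstract}

\maketitle

\section{Introduction}

Wrapped D3-branes correct the contribution of an AdS$_5$ black hole to the superconformal index, and they describe surface defects inserted in it. The index of a toric quiver gauge theory has a chemical potential for every flavour and baryonic symmetry, so the brane actions should depend on all of these. If the internal space $Y$ has toric vectors $v_1,\dots,v_d$, the chemical potentials are $\Delta_1,\dots,\Delta_d$, together with $\omega_1,\omega_2$ for the rotations. At order $N^2$, field theory predicts the black hole action \cite{GLPZ,LNS,BCSZZ}
\begin{equation}\label{eq:IBH}
\begin{split}
I_{\rm BH}&=\frac{N^2}{2}\frac{P(\Delta)}{\omega_1\omega_2}\,,\\
P&=\sum_{H<I<J}(v_H,v_I,v_J)\,\Delta_H\Delta_I\Delta_J\,,
\end{split}
\end{equation}
where $(\cdot,\cdot,\cdot)$ is a determinant and $P$ is the anomaly polynomial \cite{BPT}. The aim of this note is to find the brane actions, which are of order $N$, in the same generality.

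For $Y=S^5$ they were computed from explicit solutions in \cite{ABMM,CHWZ,CDG}. Benetti Genolini, Couzens and L\"uscher \cite{BCL1} used equivariant localization \cite{BGS} to obtain them for any toric $Y$ in the uplift of minimal gauged supergravity, where the $\Delta_I$ are proportional to the superconformal R-charges. They later treated the STU model on $S^5$, including black lenses and rings \cite{BCL2}. Both computations start from a consistent truncation, and for general $Y$ no known truncation retains all the gauge fields. Hristov and Vicente Marto \cite{HV} proposed a prescription based on equivariant volumes that allows general mesonic potentials. It relies on assumptions about an auxiliary twelve-dimensional space, and it does not include independent baryonic data.

Here we remove these restrictions by working with the ten-dimensional supersymmetry conditions alone, in the spirit of \cite{CLS}. We show that every toric four-cycle is supersymmetric, and that the actions of neighbouring cycles satisfy a linear relation. For the black hole, its solution is
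\begin{equation}\label{eq:main}
\begin{split}
S(L_a\times\Sigma_I)&=2\pi N\,\frac{\Delta_I}{\omega_a}\,,\\
S(\cD_\tau\times l_1)&=-2\pi N\,\frac{\cQ_n(\Delta)}{\omega_1\omega_2}\,,\\
S^{\rm ren}(\cD_a\times l_1)&=-\ii N\,\frac{\cQ_n(\Delta)}{\omega_a}\,.
\end{split}
\end{equation}
The three branes wrap a circle $L_a$ on the horizon, the whole horizon $\cD_\tau$, and a three-cycle $\cD_a$ that reaches the boundary. In $Y$ they wrap a toric three-cycle $\Sigma_I$ or the circle $l_1=\Sigma_d\cap\Sigma_1$. The other circles follow by cyclic relabelling. The quadratic polynomial is
\begin{equation}\label{eq:Q}
\cQ_n(\Delta)=\sum_{H<I<J}n_I\,(v_H,v_I,v_J)\,\Delta_H\Delta_J\,,
\end{equation}
where the $n_I$ are integers with $\sum_I n_I(v_I,v_d,v_1)=1$. They specify a surface in $Y$ bounded by $l_1$, and the choice matters only when the black hole carries baryonic charge.

We recover the earlier results as special cases and make two checks involving the baryonic potentials. The same computation gives the baryonic charge of the black hole, which agrees with \eqref{eq:IBH}. In addition, the first line of \eqref{eq:main} reproduces the exponentially small terms of the matter contribution to the Bethe Ansatz formula, for every toric quiver at $\omega_1=\omega_2$. As is usual in localization, we assume that the background exists and do not construct it.

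\section{IIB geometry}

\subsection{Supersymmetric backgrounds}

We consider supersymmetric type IIB solutions $M_{10}$ supported by the five-form $\cF=\dd\cC$, and allow the fields to be complex. The two Killing spinors are combined into $\varepsilon=\varepsilon_1+\ii\varepsilon_2$ and $\tilde\varepsilon=\varepsilon_1-\ii\varepsilon_2$. Their bilinears include a Killing vector $K$ and a three-form $\Phi$. As in \cite{BCL2}, we take the one-form bilinears $\tilde K$ and $\Phi_1$ to vanish, as they do in the uplifts studied there. The supersymmetry conditions of \cite{Tomasiello} then imply
\begin{equation}\label{eq:susy}
\dd\cF=0\,,\qquad \dd\Phi=-\iota_K\cF\,,\qquad \iota_K\Phi=0\,.
\end{equation}
We absorb the D3-brane tension $\mu$ into $\cF$, $\cC$ and $\Phi$, so that a quantized flux has periods in $2\pi\mathbb Z$.

We assume that a torus $T^6$ preserves the metric and the flux, and that $\varepsilon$ and $\tilde\varepsilon$ have definite and opposite charges under it. Then $\Phi$ is invariant. We also assume that $K$ is a complex combination of the generators of $T^6$ with no zeros. No ansatz is made for the metric or the flux.

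\subsection{Toric fibrations}

As a manifold with torus action, $M_{10}$ is a bundle over a toric five-manifold $M_5$. The fibre $Y$ is a smooth, simply connected toric Sasaki--Einstein manifold, and
\begin{equation}\label{eq:N}
\int_Y\cF=2\pi N\,.
\end{equation}
Only the topology of $Y$ is used, so the fibres may be deformed in any invariant way.

The vectors $v_I\in\mathbb Z^3$ have first component $1$, are ordered anticlockwise, and span $\mathbb Z^3$. The circle generated by $v_I$ shrinks on a three-cycle $\Sigma_I$, and consecutive three-cycles meet in the leaves $l_I=\Sigma_{I-1}\cap\Sigma_I$. Similarly, $M_5$ has three-dimensional faces $\cD$ that meet in leaves $L$. The circle that shrinks over a face of $M_5$ is generated by a vector $\vv\in\mathbb Z^6$, whose internal components encode the fibration.

Each of the vectors $v_I$, $\vv$ fixes a submanifold of codimension two in $M_{10}$, which we call a facet, and it orients the normal plane of that facet. A \emph{toric submanifold} is an intersection of facets. We orient it so that, followed by its normal planes, it gives the orientation of $M_{10}$. The toric four-cycles are $L\times\Sigma_I$ and $\cD\times l_I$, where the products may be fibrations.

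\section{Probe D3-branes}

A D3-brane on $\Sigma$ with no worldvolume flux has action $S=\int_\Sigma(\cC-\mu\,\vol_\Sigma)$. It is supersymmetric if $\Gamma_\Sigma\varepsilon_2=\varepsilon_1$, where $\Gamma_\Sigma$ is the Clifford product of an oriented orthonormal tangent frame.

Every toric four-cycle satisfies this condition. To see this, we use the standard fact that the spinorial Lie derivative is algebraic on a fixed locus (see e.g.\ \cite{FGS}). On the facet of $v$ we have $\cL_v\varepsilon=\frac12\Gamma_v\varepsilon$, where $\Gamma_v$ is the Clifford product of the normal plane. Since $\Gamma_v^2=-1$, the charge of $\varepsilon$ is $\pm\frac12$. We choose the sign of every toric vector so that it is $+\frac12$, which for the $v_I$ is the usual choice. Then
\begin{equation}
\Gamma_v\varepsilon=\ii\varepsilon\,,\qquad \Gamma_v\tilde\varepsilon=-\ii\tilde\varepsilon\,.
\end{equation}
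A toric four-cycle $\Sigma$ lies on three facets. Its three normal planes carry independent weights, so they are orthogonal to each other and to $T\Sigma$. The product $\Gamma_\perp$ of the three $\Gamma_v$ therefore obeys $\Gamma_\perp\varepsilon_2=-\varepsilon_1$. As $\Gamma_\Sigma\Gamma_\perp$ is the chirality matrix, we obtain $\Gamma_\Sigma\varepsilon_2=\pm\varepsilon_1$. The sign is the same for all toric cycles, and we orient $M_{10}$ so that it is positive.

On a supersymmetric brane, $K$ is tangent to $\Sigma$ and $(\theta\wedge\Phi)|_\Sigma=\mu\,\theta(K)\vol_\Sigma$ for any one-form $\theta$ \cite{Martucci}. This identity also holds on complex saddles \cite{BCL2}. Following \cite{BCL2}, choose an invariant $\theta$ with $\theta(K)=1$, which exists because $K$ has no zeros. The action becomes
\begin{equation}\label{eq:S}
S(\Sigma)=\int_\Sigma\big(\cC-\theta\wedge\Phi\big)\,.
\end{equation}
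We use \eqref{eq:S} to define $S$ on all four-cycles, supersymmetric or not. For any five-chain $B$,
\begin{equation}\label{eq:G}
S(\partial B)=\int_B G\,,\qquad G\equiv\cF-\dd(\theta\wedge\Phi)\,.
\end{equation}
In general $S$ is defined only modulo the periods of $\cF$, but it is a definite number once a filling $B$ is chosen. The form $G$ is closed and has the same periods as $\cF$. By \eqref{eq:susy} it is also basic,
\begin{equation}\label{eq:basic}
\iota_KG=\iota_K\cF+\dd\,\iota_K(\theta\wedge\Phi)=\iota_K\cF+\dd\Phi=0\,.
\end{equation}
Likewise $\iota_K\dd\theta=0$. It follows from \eqref{eq:basic} that $S$ is unchanged by deformations through $K$-invariant cycles, as observed in \cite{BCL2}. To compute $S$, we will instead use fillings that are \emph{not} invariant.

\section{Elements of localization}

\subsection{The balancing relation}

To each compact toric submanifold $X$ of dimension $4$, $6$ or $8$ we assign the number
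\begin{equation}
g(X)=\begin{cases}
S(X)\,, & \dim X=4\,,\\[2pt]
\frac{1}{2\pi}\int_X\theta\wedge G\,, & \dim X=6\,,\\[2pt]
\frac{1}{(2\pi)^2}\int_X\theta\wedge\dd\theta\wedge G\,, & \dim X=8\,.
\end{cases}
\end{equation}
Let $X$ have dimension $6$ or $8$. Let $X'$ run over its toric submanifolds of codimension two, and let $v'$ be the vector that shrinks on $X'$ inside $X$. For every integer covector $m$ that annihilates the vectors fixing $X$, we claim that
\begin{equation}\label{eq:bal}
\boxed{\ \sum_{X'\subset X}m(v')\,g(X')=m(K)\,g(X)\,.\ }
\end{equation}
For $\dim X=6$ this holds modulo the periods of $\cF$.

To prove it, let $\phi_m$ be the angular coordinate on $X$ with $\dd\phi_m(u)=m(u)$ for each generator $u$. It winds $m(v')$ times around $X'$. The closure $X_m$ of a level set, co-oriented by $\dd\phi_m$, is therefore a chain with
\begin{equation}\label{eq:bdy}
\partial X_m=\sum_{X'}m(v')\,X'\,.
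\end{equation}
Set $\beta=G$ if $\dim X=6$, and $\beta=\dd\theta\wedge G=\dd(\theta\wedge G)$ if $\dim X=8$. In both cases $\beta$ is invariant and $\iota_K\beta=0$. The top form $(\dd\phi_m-m(K)\theta)\wedge\beta$ on $X$ is annihilated by $K$, so it vanishes. Since the torus rotates the level sets into one another,
\begin{equation}\label{eq:key}
\int_{X_m}\!\beta=\frac1{2\pi}\int_X\dd\phi_m\wedge\beta=\frac{m(K)}{2\pi}\int_X\theta\wedge\beta\,.
\end{equation}
Evaluating the left-hand side with \eqref{eq:bdy}, and with \eqref{eq:G} or Stokes' theorem, gives \eqref{eq:bal}.

Equation \eqref{eq:bal} is an equivariant version of the balancing condition for Minkowski weights \cite{FS}. Its derivation does not use the fibration, so it holds in any toric solution of \eqref{eq:susy}.

The flux $N$ enters through $X=L\times Y$. If $m$ is dual to the angle along $L$, then $X_m$ is a fibre, and \eqref{eq:key} with \eqref{eq:N} gives
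\begin{equation}\label{eq:leaf}
g(L\times Y)=\frac{2\pi N}{w_L}\,,
\end{equation}
where $w_L$ is the weight of $K$ along the oriented leaf. We assume that these weights are non-zero.

\subsection{Filling an internal leaf}

We next construct a surface in $Y$ bounded by $l_1$. Given integers $n_1,\dots,n_d$, define
\begin{equation}\label{eq:mJ}
u_J=\sum_{I\le J}n_Iv_I\,,\qquad m_J=(\,\cdot\,,u_J,v_J)\,.
\end{equation}
Since $m_J(v_J)=0$, there is a two-chain $(\Sigma_J)_{m_J}$, with boundary $m_J(v_{J-1})\,l_J+m_J(v_{J+1})\,l_{J+1}$. Using $u_J-u_{J-1}=n_Jv_J$ and $m_1=0$, we find
\begin{equation}\label{eq:tele}
\begin{split}
m_{J-1}(v_J)+m_J(v_{J-1})&=0\,,\qquad J=2,\dots,d\,,\\
m_d(v_1)+m_1(v_d)&=(u_d,v_d,v_1)\equiv\nu(n)\,.
\end{split}
\end{equation}
Hence $c_n=\sum_J(\Sigma_J)_{m_J}$ has boundary $\nu(n)\,l_1$. We can always arrange $\nu(n)=1$, because $v_d,v_1$ are part of a lattice basis and the $v_I$ span the lattice.

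If instead $\sum_In_Iv_I=0$, we call $n$ baryonic. Then $c_n$ is a two-cycle. Its circle fibre jumps by $n_Iv_I$ at the $I$-th face, so it meets $\Sigma_I$ with multiplicity $n_I$, up to an overall sign.

We will need three properties of \eqref{eq:Q}. First, if $b=\sum_H\Delta_Hv_H$, then
\begin{equation}\label{eq:Qid}
\sum_J\Delta_J\,m_J(b)=\sum_H\sum_{I<J}n_I(v_H,v_I,v_J)\Delta_H\Delta_J=\cQ_n\,,
\end{equation}
because the terms with $H>I$ cancel by antisymmetry in $H$ and $J$.

Second, for baryonic $n$,
\begin{equation}\label{eq:Qbar}
2\cQ_n=n\cdot\partial P\equiv\sum_In_I\frac{\partial P}{\partial\Delta_I}\,.
\end{equation}
Indeed, the coefficient of $\Delta_H\Delta_J$ on the right, for $H<J$, is $\sum_I\pm n_I(v_H,v_I,v_J)$. The sign is positive for $H<I<J$ and negative otherwise. The same sum with all signs positive vanishes, which leaves twice the terms with $H<I<J$.

Third, if $\Delta$ extremizes $P$ along all baryonic directions, then for any $n$
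\begin{equation}\label{eq:Qmes}
\cQ_n=\nu(n)\,\frac{P(\Delta)}{(b,v_d,v_1)}\,.
\end{equation}
In this case $\cQ_n$, which is linear in $n$ and independent of $n_1$ and $n_d$, vanishes whenever $\nu(n)=0$ by \eqref{eq:Qbar}. It is thus proportional to $\nu(n)$. Setting $n=\Delta$ fixes the constant.

For concreteness, take $\nu(n)=1$. For $S^5$ we have $\cQ_n=\Delta_1\Delta_3$. For $Y^{p,q}$, with toric vectors $(1,0,0)$, $(1,1,0)$, $(1,p,p)$ and $(1,p-q-1,p-q)$, the condition is $(p-q)n_2+pn_3=1$, and
\begin{equation}\label{eq:Ypq}
\cQ_n=\Delta_1\Delta_4+p\,n_2\,\Delta_1\Delta_3+(p+q)\,n_3\,\Delta_2\Delta_4\,.
\end{equation}
The case $p=1$, $q=0$ is $T^{1,1}$.

\subsection{The black hole}\label{sec:BH}

The black hole has $M_5=\mathbb R^2\times S^3$, with $2\pi$-periodic angles $\psi_0$ on $\mathbb R^2$ and $\psi_1,\psi_2$ on $S^3$. The thermal circle $\partial_0$ shrinks on the horizon $\cD_\tau$, while $\partial_2$ and $\partial_1$ shrink on the non-compact faces $\cD_1$ and $\cD_2$. These three vectors project to a basis of the external lattice, so $M_{10}=M_5\times Y$ equivariantly. In the conventions of \cite{BCL1}, after a constant rescaling,
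\begin{equation}\label{eq:K}
K=2\pi\ii\,\partial_0-\omega_1\partial_1-\omega_2\partial_2+b\,,
\end{equation}
and the leaf $L_a=\cD_a\cap\cD_\tau$ is oriented along $-\partial_a$, so that $w_{L_a}=\omega_a$. The internal vector $b$ is arbitrary here, whereas in minimal supergravity it is proportional to the Reeb vector.

We first apply \eqref{eq:bal} to $X=\cD_\tau\times Y$. Taking $m=\dd\psi_2$ and using \eqref{eq:leaf} gives $g(X)=-2\pi N/\omega_1\omega_2$. Define $\Delta_I$ by
\begin{equation}\label{eq:gI}
g(\cD_\tau\times\Sigma_I)=-2\pi N\frac{\Delta_I}{\omega_1\omega_2}\,.
\end{equation}
Taking $m$ to be internal then gives
\begin{equation}\label{eq:b}
\sum_I\Delta_Iv_I=b\,.
\end{equation}
The spinor has charge $\frac12$ under each toric vector and is neutral under $K$. The first component of \eqref{eq:b} therefore yields
\begin{equation}\label{eq:constraint}
\sum_I\Delta_I=\omega_1+\omega_2-2\pi\ii\,,
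\end{equation}
which is the constraint on the first branch of \cite{ABMM}. The vector $b$ fixes three combinations of the $\Delta_I$, and the remaining $d-3$ are baryonic.

It remains to relate the $\Delta_I$ to boundary data. Cut off $M_5$ at a large radius, choose $\theta=\dd\psi_0/2\pi\ii$ near the cutoff, and let $C_i$ be an orbit of $\partial_i$ on the cutoff surface. We impose the boundary conditions of the index in the following form.
\begin{enumerate}
\item[(i)] The gauge fields $\int_{\Sigma_I}\cC$ become flat on the boundary. Filling $C_a$ by a disc in the boundary $S^3$, this gives $S(C_a\times\Sigma_I)\to0$ for $a=1,2$.
\item[(ii)] Their thermal holonomies and the functions $\int_{\Sigma_I}\Phi$ tend to the same values as in thermal AdS$_5\times Y$ with the same sources. Hence so does $S(C_0\times\Sigma_I)$.
\end{enumerate}

For $X=\cD_a\times\Sigma_I$, equation \eqref{eq:key} still holds, but $\partial X_m$ has an extra piece on the cutoff. At fixed $\psi_0$ the face $\cD_a$ is an annulus from $L_a$ to $C_a$, and at fixed $\psi_a$ it is a cigar bounded by $C_0$. Thus
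\begin{equation}\label{eq:noncpt}
\begin{split}
2\pi\ii\,g(X)&=S(L_a\times\Sigma_I)+S(C_a\times\Sigma_I)\,,\\
\omega_a\,g(X)&=S(C_0\times\Sigma_I)\,.
\end{split}
\end{equation}
We fill $L_a$ by a disc in the horizon. There is then no ambiguity in the first line, because $H_2(M_5)=0$. Applying \eqref{eq:bal} to $\cD_\tau\times\Sigma_I$ with $m=\dd\psi_2$ or $\dd\psi_1$ gives
\begin{equation}\label{eq:first}
S(L_a\times\Sigma_I)=2\pi N\frac{\Delta_I}{\omega_a}\,.
\end{equation}
Removing the cutoff and using (i), we obtain
\begin{equation}\label{eq:gnc}
g(\cD_a\times\Sigma_I)=-\ii N\frac{\Delta_I}{\omega_a}\,,\quad
S(C_0\times\Sigma_I)=-\ii N\Delta_I\,.
\end{equation}

In thermal AdS$_5$, the face $\cD_a$ ends instead on the central thermal circle $L_0$. The same argument gives
\begin{equation}\label{eq:ads}
\begin{split}
2\pi\ii\,g(X)&=S(C_a\times\Sigma_I)\,,\\
\omega_a\,g(X)&=S(C_0\times\Sigma_I)-S(L_0\times\Sigma_I)\,.
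\end{split}
\end{equation}
Here $g(X)=0$ by (i), and then (ii) gives
\begin{equation}
\ex^{\ii S(L_0\times\Sigma_I)}=\ex^{N\Delta_I}\,.
\end{equation}
The left-hand side is the weight in the index of the dibaryon dual to $\Sigma_I$. This identifies the $\Delta_I$ with the chemical potentials of the field theory, up to the choice of branch for the logarithm.

\section{Brane actions}

We now go through the three families in \eqref{eq:main}, and then allow other topologies for $M_5$. To compare with \cite{BCL1}, note that minimal supergravity corresponds to
\begin{equation}\label{eq:min}
\Delta_I=\tfrac32R_I\varphi\,,\qquad b=\varphi\,\xi\,,\qquad P=\frac{4a_{\rm CFT}}{N^2}\varphi^3\,,
\end{equation}
where $R_I$ are the superconformal R-charges and $\xi$ is the Reeb vector. By $a$-maximization, this point extremizes $P$ along the baryonic directions.

\subsection{Instanton corrections to the index}

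The first family is \eqref{eq:first}. It reduces to the result of \cite{ABMM} for $S^5$, and to $3\pi NR_I\varphi/\omega_a$ \cite{BCL1} at the point \eqref{eq:min}. For $\omega_1=\omega_2=\omega$, these branes predict corrections to the index in powers of
\begin{equation}\label{eq:x}
x_I=\ex^{\ii S(L_a\times\Sigma_I)}=\ex^{2\pi\ii N\Delta_I/\omega}\,.
\end{equation}

A field theory test for general quivers was left open in \cite{BCL1}. In appendix \ref{app} we evaluate the chiral multiplet determinants on the basic Bethe vacuum at finite $N$. All their exponentially small terms are monomials in the $x_I$, and every $x_I$ occurs. This holds for independent flavour and baryonic potentials.

\subsection{Branes on the horizon}

Apply \eqref{eq:bal} to $\cD_\tau\times\Sigma_J$ with the covector $m_J$, and sum over $J$. The cycles $L_a\times\Sigma_J$ drop out because $m_J$ is internal. By \eqref{eq:tele}, the chain $B_n=\sum_J(\cD_\tau\times\Sigma_J)_{m_J}$ has boundary $\nu(n)\,\cD_\tau\times l_1$. Equations \eqref{eq:key}, \eqref{eq:gI}, \eqref{eq:b} and \eqref{eq:Qid} give
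\begin{equation}\label{eq:Bn}
\int_{B_n}G=\sum_Jm_J(b)\,g(\cD_\tau\times\Sigma_J)=-2\pi N\frac{\cQ_n}{\omega_1\omega_2}\,.
\end{equation}
For $\nu(n)=1$ this is the second line of \eqref{eq:main}.

For baryonic $n$, the chain $B_n$ is the cycle $\cD_\tau\times c_n$ up to orientation, and the flux through it is the baryonic Page charge. By \eqref{eq:Qbar} it equals
\begin{equation}\label{eq:charge}
\frac1{2\pi}\int_{B_n}\cF=-\frac N2\frac{n\cdot\partial P}{\omega_1\omega_2}=-\frac1N\,n\cdot\partial I_{\rm BH}\,.
\end{equation}
The last expression is the baryonic charge predicted by the index, in units of the dibaryon charge $N$. Since we did not use \eqref{eq:IBH} in the derivation, this tests both the form and the normalization of $\cQ_n$.

Equation \eqref{eq:charge} also explains the dependence on $n$. Two solutions of $\nu(n)=1$ differ by a baryonic vector, up to changes of $n_1$ and $n_d$ that do not affect $\cQ_n$. Their actions thus differ by $2\pi$ times a baryonic charge. The weight $\ex^{\ii S}$ is independent of $n$ exactly when these charges are integers. On a saddle with generic complex baryonic potentials they are not, and the filling has to be specified with the brane.

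When the baryonic charges vanish, \eqref{eq:Qmes} gives
\begin{equation}\label{eq:hormes}
S(\cD_\tau\times l_I)=-\frac{2\pi N}{\omega_1\omega_2}\frac{P(\Delta)}{(b,v_{I-1},v_I)}\,.
\end{equation}
At the baryonic extremum, $1/P$ is the equivariant volume of the cone over $Y$ \cite{BZ}. Up to orientation, \eqref{eq:hormes} is therefore the value given by the mesonic prescription of \cite{HV}, which we have now derived in ten dimensions. At the point \eqref{eq:min} it becomes
\begin{equation}
S(\cD_\tau\times l_I)=-\frac{a_{\rm CFT}}{N}\frac{8\pi}{(\xi,v_{I-1},v_I)}\frac{\varphi^2}{\omega_1\omega_2}\,.
\end{equation}
This agrees with \cite{BCL1}, including the sign reversal noted there for the first branch.

\subsection{Surface defects}

The brane on $\cD_a\times l_1$ reaches the boundary, and its action must be renormalized. For $\nu(n)=1$, the chain $B_n=\sum_J(\cD_a\times\Sigma_J)_{m_J}$ is bounded by the brane and by the four-chain $\partial\cD_a\times c_n$ on the cutoff. We define
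\begin{equation}\label{eq:ren}
S^{\rm ren}(\cD_a\times l_1)=\lim\int_{B_n}G\,,
\end{equation}
where the limit removes the cutoff. This amounts to adding the integral of $\cC-\theta\wedge\Phi$ over that four-chain as a boundary term. In this scheme the same brane in thermal AdS$_5$ has zero action, since $g(X)=0$ in \eqref{eq:ads}. No further background subtraction is needed.

For the black hole, \eqref{eq:key}, \eqref{eq:gnc} and \eqref{eq:Qid} give
\begin{equation}\label{eq:defect}
S^{\rm ren}=\sum_Jm_J(b)\,g(\cD_a\times\Sigma_J)=-\ii N\frac{\cQ_n}{\omega_a}\,,
\end{equation}
which is the third line of \eqref{eq:main}. For $S^5$ it reads $\ii S^{\rm ren}=N\Delta_1\Delta_3/\omega_a$, as found in \cite{CHWZ}. At the point \eqref{eq:min}, equation \eqref{eq:Qmes} reproduces the result of \cite{BCL1} for every $Y$. For $T^{1,1}$, the two simplest choices of $n$ in \eqref{eq:Ypq} give
\begin{equation}
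\ii S^{\rm ren}=\frac{N}{\omega_a}\Delta_1(\Delta_3+\Delta_4)
\quad\text{or}\quad
\frac{N}{\omega_a}\Delta_4(\Delta_1+\Delta_2)\,.
\end{equation}
Both reduce to the known value $9N\varphi^2/8\omega_a$ at $\Delta_I=3\varphi/4$.

Here $n$ enters the boundary term, so it is part of the definition of the defect. By \eqref{eq:Qbar}, adding a baryonic vector $n'$ to $n$ changes $\ii S^{\rm ren}(\cD_1\times l_1)$ by $\omega_2\,n'\cdot\partial I_{\rm BH}/N$. At order $N$, this is the effect on $-I_{\rm BH}$ of the shift $\Delta\to\Delta-\omega_2n'/N$. Such shifts characterize vortex defects \cite{GRR}, which suggests that the different $n$ describe defects dressed by baryonic vortices. If the defect index is controlled by anomalies, as conjectured in \cite{CHWZ}, then $N\cQ_n$ predicts the flavour and baryonic 't~Hooft anomalies of the defect.

\subsection{Other topologies}

Finally, let $\cD$ be a compact face of any toric $M_5$, with any fibration of $Y$, and assume that the flux is quantized. The face ends on two leaves $L_\pm$, where the vectors $\vv_\pm$ shrink. Modulo the vector that fixes $\cD$, we can complete the internal lattice to a basis with vectors $e_1,e_2$ such that $e_1$ orients $L_-$ and
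\begin{equation}
\begin{gathered}
\vv_-=e_2\,,\qquad \vv_+=pe_1+qe_2+k\,,\\
K=w_1e_1+w_2e_2+b\,.
\end{gathered}
\end{equation}
Here $k$ and $b$ are internal, and $p,q$ are coprime. The face is a lens space if $p\neq0$, and $S^1\times S^2$ if $p=0$. We abbreviate
\begin{equation}
\begin{aligned}
h&=g(\cD\times Y)\,,& \gamma_\pm&=g(L_\pm\times Y)\,,\\
g_I&=g(\cD\times\Sigma_I)\,,& s_I^\pm&=S(L_\pm\times\Sigma_I)\,.
\end{aligned}
\end{equation}
By \eqref{eq:leaf}, $\gamma_-=2\pi N/w_1$. The balancing relation on $\cD\times Y$ reads
\begin{equation}\label{eq:gen8}
\begin{gathered}
p\gamma_+=w_1h\,,\qquad \gamma_-+q\gamma_+=w_2h\,,\\
\textstyle\sum_Ig_Iv_I=hb-\gamma_+k\,.
\end{gathered}
\end{equation}
On $\cD\times\Sigma_I$, the external covectors give
\begin{equation}\label{eq:gen6}
ps_I^+=w_1g_I\,,\quad s_I^-+qs_I^+=w_2g_I \pmod{2\pi}\,.
\end{equation}
These equations carry the actions from one leaf to the next, up to discrete fluxes. Summing over the internal covectors $m_J$ with $\nu(n)=1$ gives
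\begin{equation}\label{eq:gen}
S(\cD\times l_1)=\sum_Jm_J\big(g_Jb-s_J^+k\big)\pmod{2\pi}\,.
\end{equation}

For $p\ne0$, define $\Delta_I=g_I/h$. Then \eqref{eq:gen8} fixes $h$ and gives $\sum_I\Delta_Iv_I=b-w_1k/p$. By \eqref{eq:gen6}, $s_I^+=(w_1g_I+2\pi f_I)/p$, where the integers $f_I$ are torsion fluxes. Substituting in \eqref{eq:gen} and using \eqref{eq:Qid},
\begin{equation}\label{eq:lens}
S(\cD\times l_1)=\frac{2\pi Np\,\cQ_n(\Delta)}{w_1(pw_2-qw_1)}-\frac{2\pi}{p}\sum_Jf_J\,m_J(k)\,.
\end{equation}
The black hole horizon has $p=-1$, $q=k=0$ and $(w_1,w_2)=(\omega_1,-\omega_2)$, and we recover \eqref{eq:Bn}.

For $p=0$ we have $q=\pm1$, $h=0$ and $\gamma_+=-q\gamma_-$. Take $w_2\neq0$ and write $s_I^\pm=\gamma_\pm\Delta_I^\pm$. Balancing on $L_-\times Y$ lets us choose the branch of $s_I^-$ so that $\sum_I\Delta_I^-v_I=b$. We choose the branch of $s_I^+$ so that the second equation in \eqref{eq:gen6} is exact. Then $g_I=\gamma_-(\Delta_I^--\Delta_I^+)/w_2$, and the first equation says that the magnetic fluxes $N(\Delta_I^--\Delta_I^+)/w_2$ are integers. By \eqref{eq:gen8}, the vector $b^+=\sum_I\Delta_I^+v_I$ equals $b-qw_2k$. Therefore
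\begin{equation}
g_Jb-s_J^+k=\frac{\gamma_-}{w_2}\big(\Delta_J^-b-\Delta_J^+b^+\big)\,,
\end{equation}
and \eqref{eq:gen} becomes
\begin{equation}\label{eq:ring}
S(\cD\times l_1)=\frac{2\pi N}{w_1w_2}\Big[\cQ_n(\Delta^-)-\cQ_n(\Delta^+)\Big]\,.
\end{equation}
This has the form of a gluing of gravitational blocks \cite{HHZ}, with $\cQ_n$ in place of the anomaly polynomial. Equations \eqref{eq:lens} and \eqref{eq:ring} apply to the horizons and bubbles of black lenses, rings and solitons, with any internal space $Y$ and with flavour and baryonic fluxes.

\section{Concluding remarks}

We have shown that toric four-cycles support supersymmetric D3-branes, whose actions obey the balancing relation \eqref{eq:bal}. The derivation uses the torus symmetry and the identities \eqref{eq:susy}, so it applies where no lower-dimensional truncation is available. Solving the relation gives the black hole actions \eqref{eq:main} for all flavour and baryonic chemical potentials, and the formulas \eqref{eq:lens} and \eqref{eq:ring} for other topologies.

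The results are classical and conditional on the existence of the saddle. For defects they refer to the boundary term in \eqref{eq:ren}, which agrees with background subtraction in the cases computed in \cite{CHWZ,BCL1}. It would be useful to derive this term from holographic renormalization, and to obtain $\cQ_n$ as the anomaly of a two-dimensional theory coupled to the quiver. Since the proof of \eqref{eq:bal} needs only a closed basic form, we expect a similar relation for M2-branes in toric eleven-dimensional backgrounds.

\appendix

\section{Exponential corrections in the Bethe Ansatz}\label{app}

Set $\omega_1=\omega_2=2\pi\ii\tau$ and $\Delta_I=2\pi\ii\delta_I$, so that \eqref{eq:constraint} reads $\sum_I\delta_I=2\tau-1$. In the Bethe Ansatz formula \cite{BM}, an isolated vacuum contributes the integrand of the index divided by a Jacobian. Every toric quiver has a basic vacuum in which the holonomies differ by $\tau(i-j)/N$, both within and between gauge nodes \cite{GLPZ,LNS,BCSZZ}. We follow the analysis of $\mathcal N=4$ SYM in \cite{ABMM}.

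Each bifundamental field is labelled by a non-empty proper subset $e\subset\{1,\dots,d\}$ and has chemical potential $\delta_e=\sum_{I\in e}\delta_I$ \cite{BZ}. On the basic vacuum it contributes
\begin{equation}
Z_e=\prod_{i,j=1}^N\Gamma\Big(\delta_e+\frac{i-j}{N}\tau;\tau\Big)\,,
\end{equation}
where the elliptic gamma function with equal periods is
\begin{equation}
\Gamma(z;\tau)=\prod_{r,s\ge0}\frac{1-\ex^{2\pi\ii((r+s+2)\tau-z)}}{1-\ex^{2\pi\ii(z+(r+s)\tau)}}\,.
\end{equation}
An adjoint field differs from this by an $N$-independent factor. Put $t=\tau/N$. Splitting the two indices in $\Gamma(z;t)$ into residues modulo $N$ gives $\Gamma(z;t)=\prod_{r,s=0}^{N-1}\Gamma(z+(r+s)t;\tau)$. With $r=i-1$ and $s=N-j$,
\begin{equation}
Z_e=\Gamma(\delta_e-\tau+t;t)\,.
\end{equation}

We now use the modular formula of Felder and Varchenko \cite{FV} for equal periods. When $|\ex^{2\pi\ii z/t}|<1$ and $|\ex^{-2\pi\ii(z+1)/t}|<1$, its logarithm expands as
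\begin{equation}
\log\Gamma(z;t)=-\pi\ii\,\mathsf Q(z;t)+\rho(z)-\rho(2t-1-z)\,,
\end{equation}
where $\mathsf Q$ is a polynomial in $z$ and $1/t$, and
\begin{equation}
\rho(z)=\sum_{k\ge1,\,r\ge0}\frac1k\Big[1+\frac{r-z}{t}+\frac1{2\pi\ii k}\Big]\ex^{2\pi\ii k(z-r)/t}\,.
\end{equation}
For $z=\delta_e-\tau+t$ we have $2t-1-z=\delta_{\bar e}-\tau+t$, where $\bar e$ is the complement of $e$. In terms of the brane weights \eqref{eq:x}, define
\begin{equation}
x_e=\prod_{I\in e}x_I\,,\qquad x=\prod_{I=1}^dx_I=\ex^{-2\pi\ii N/\tau}\,.
\end{equation}
Then, at any finite $N$,
\begin{equation}
\log Z_e=-\pi\ii\,\mathsf Q(\delta_e-\tau+t;t)+\rho_e-\rho_{\bar e}\,,
\end{equation}
with
\begin{equation}\label{eq:rhoe}
\rho_e=\sum_{k\ge1,\,r\ge0}\frac1k\Big[N\frac{\tau+r-\delta_e}{\tau}+\frac1{2\pi\ii k}\Big]\big(x_ex^r\big)^k\,.
\end{equation}
These series converge when all $|x_I|<1$, that is, when all the branes \eqref{eq:first} are suppressed. The first term in $\log Z_e$ is polynomial in $N$, and each remaining term has the weight of a collection of such branes.

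The quiver contains $(v_{I-1},v_I,v_{I+1})\geq1$ fields with $e=\{I\}$ \cite{BZ}. It has none with $\bar e=\{I\}$, since superpotential terms are at least cubic. The term linear in $x_I$ in $\sum_e\log Z_e$ is therefore
\begin{equation}
(v_{I-1},v_I,v_{I+1})\Big[N\Big(1-\frac{\Delta_I}{\omega}\Big)+\frac1{2\pi\ii}\Big]x_I\,.
\end{equation}
On this vacuum the vector multiplets do not depend on the $\Delta_I$. We have not analysed the Jacobian, so this appendix tests the exponents \eqref{eq:x} but does not determine their full prefactors in the index.

\end{document}
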